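# Uniform inference for distributional random forests, and the sharp subsampling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Gaussian approximation for honest distributional random forests that holds simultaneously over the whole covariate space. It covers kernel mean embeddings and conditional distribution functions, allows data-adaptive splits, and needs only polylogarithmically many trees. The normalization is the Euclidean norm of the fitted weights, and critical values require no refitting. We also find the exact threshold on the subsample size for regular random-split trees. It is strictly below the threshold of Wager and Athey.

## 1. Previous results and what is new

Näf, Emmenegger, Bühlmann and Meinshausen [1] study the forest estimate $\hat\mu(x)$ of a conditional kernel mean embedding $\mu(x)$, $x\in[0,1]^p$. Their forest has infinitely many honest $\alpha$-regular trees, with $\alpha\le1/5$, and each coordinate is split with probability at least $\pi/p$. Their main theorem says that, at one fixed $x$, $(\hat\mu(x)-\mu(x))/\sigma_n$ is asymptotically Gaussian in the reproducing kernel Hilbert space (RKHS). The unknown scale $\sigma_n$ and the limit law are estimated by growing forests on half-samples. The subsample size is $s=n^\beta$, where
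$$
\frac1{1+2\gamma_{\rm WA}}<\beta<1,\qquad \gamma_{\rm WA}=\frac{\pi}{2p}\,\frac{\log(1/(1-\alpha))}{\log(1/\alpha)}. \tag{1}
$$
This range comes from Wager and Athey [2].

The strongest related results I know are the following.

- Peng, Coleman and Mentch [3] prove scalar, pointwise limit theorems with finitely many trees.
- Ritzwoller and Syrgkanis [4], improving on Song, Chen and Kato [5], obtain simultaneous half-sample intervals for a large finite collection of real-valued targets.
- Neumeyer, Rabe and Trabs [6] obtain bands for a regression function on the whole cube. Their forests are centered and purely random, so the partitions ignore the data.
- Lechner and Mareckova [7] use weight-based inference, with a single sample split shared by all trees.
- Bettinger, Portier and Saumard [8] bound the leaf diameter for general bounded densities, with an exponent below $\gamma_{\rm WA}$. Zhang, Ji and Bradic [9] get larger exponents by changing the splitting scheme.

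This paper proves three new results.

1. **Uniform inference** (Theorem 1). We give confidence bands over all $x\in[0,1]^p$ for the embedding, and over all $(x,y)$ for the conditional distribution function. They hold for data-adaptive honest trees, with a finite-sample error bound.
2. **Self-normalized functional limits** (Theorem 2). The limit theorem of [1] holds with an observable normalization and finitely many trees. It also holds in supremum norm over Vapnik–Chervonenkis (VC) classes. This reaches targets outside the RKHS, which [1] left open.
3. **The sharp range of $\beta$** (Theorem 3). We replace $\gamma_{\rm WA}$ in (1) by an explicit $\gamma_*>1.79\,\gamma_{\rm WA}$ and show that $\gamma_*$ is optimal.

The third result uses a condition on the design density that holds at every continuity point and at almost every point. This condition is absent from [1]. We show that without it the theorem of [1] can fail, for any given $\beta<1$.

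## 2. Setting and results

Let $\mathcal D=(Z_i)_{i\le n}$, $Z_i=(X_i,Y_i)$, be i.i.d., with $Y_i$ in a standard Borel space.

**(A1)** $X_i$ has a density $f$ on $[0,1]^p$ with $0<f_{\min}\le f\le f_{\max}<\infty$.

Let $s=2m$ with $2\le m\le n/2$. A tree draws an independent seed and a uniformly random sequence of $s$ distinct indices. The first $m$ indices form $I$ and the others form $J$. The tree partitions the cube by recursive splits $\{z_j<t\}$, $\{z_j\ge t\}$.

**(A2)** The partition depends only on the seed, $(X_i)_{i\in I}$ and $(Z_j)_{j\in J}$ (*honesty*). For a fixed $\kappa\ge1$, each leaf contains between $\kappa$ and $2\kappa-1$ of the points $X_i$, $i\in I$.

As in [2], all node counts refer to the $I$-sample. The splitting rule is otherwise arbitrary.

Let $R(x)$ be the leaf containing $x$, and put
$$
S_i(x)=\frac{1\{i\in I,\ X_i\in R(x)\}}{\#\{j\in I:X_j\in R(x)\}}.
$$
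The forest weight $W_i(x)$ is the average of $S_i(x)$ over $B$ trees drawn independently given $\mathcal D$. For $B=\infty$ it is $w_i(x)=E[S_i(x)\mid\mathcal D]$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell_1$ norm.

Let $(\phi_\theta)_{\theta\in\Theta}$ be measurable maps, called *features*, from the response space to a separable Hilbert space $\mathcal H$, with $\|\phi_\theta\|\le1$. Put
$$
\mu(x,\theta)=E[\phi_\theta(Y)\mid X=x],\qquad \hat\mu(x,\theta)=\sum_iW_i(x)\phi_\theta(Y_i).
$$
Fix a set $\mathcal X\subset[0,1]^p$ of test points.

**(A3)** For every probability measure $Q$ and every $\eta\in(0,1]$, $\Theta$ has an $\eta$-net of size at most $(A/\eta)^v$ for the pseudometric $\int\|\phi_\theta-\phi_{\theta'}\|\,dQ$.

**(A4)** $\|\mu(z,\theta)-\mu(x,\theta)\|\le\Lambda|z-x|$ for all $x\in\mathcal X$, $z\in[0,1]^p$ and $\theta\in\Theta$.

The setting of [1] is the single feature $\phi(y)=k(y,\cdot)$, rescaled if necessary. There (A3) is trivial and (A4) follows from their assumption (D2). The features $1\{y\le\theta\}$, $\theta\in\mathbb R^d$, also satisfy (A3) and give the conditional distribution function.

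We take $\mathcal X$ and $\Theta$ countable to avoid measurability issues. In both examples, right-continuity shows that the suprema below over rational points equal the suprema over all points.

Let $g_i$ be independent standard normal variables, independent of everything else. Define
$$
T=\sup_{\mathcal X\times\Theta}\frac{\|\hat\mu(x,\theta)-\mu(x,\theta)\|}{|W(x)|},\qquad
T^*=\sup_{\mathcal X\times\Theta}\frac{\big\|\sum_ig_iW_i(x)\{\phi_\theta(Y_i)-\hat\mu(x,\theta)\}\big\|}{|W(x)|}.
$$
For $\delta\in(0,1)$, let $\hat c$ be the $(1-\delta)$-quantile of $T^*$ given the data and the trees. Set
$$
r=\frac mn,\qquad \rho=r+\frac1B,\qquad d_n=\sup_{x\in\mathcal X}E\operatorname{diam}R(x).
$$
In asymptotic statements, the data law, the features and $\mathcal X$ are fixed.

**Theorem 1 (uniform bands).** Assume (A1)–(A4). There are constants $c=c(p)$ and $C$, the latter depending only on $p$ and the constants in (A1)–(A4), such that the following holds with
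$$
\Delta_n=C(\log n)^c\big(\rho^{1/8}+d_n\rho^{-1/2}\big).
$$

(a) With probability at least $1-1/n$, the Lévy distance between the law of $T$ and the conditional law of $T^*$ is at most $\Delta_n$. Moreover,
$$
P(T\le\hat c+\Delta_n)\ge1-\delta-2\Delta_n,\qquad P(T<\hat c-\Delta_n)\le1-\delta+2\Delta_n .
$$

(b) Suppose that $\mathcal H=\mathbb R$ and $\Delta_n\log^2n\to0$. Suppose also that, for some $(x_0,\theta_0)\in\mathcal X\times\Theta$, the variance $\operatorname{Var}(\phi_{\theta_0}(Y)\mid X=z)$ is bounded away from zero for $z$ near $x_0$. Then $P(T\le\hat c)\to1-\delta$.

So if $\Delta_n\to0$, the balls with centers $\hat\mu(x,\theta)$ and radii $(\hat c+\eta)|W(x)|$ have asymptotic simultaneous coverage at least $1-\delta$, for any fixed $\eta>0$. In case (b), the choice $\eta=0$ gives asymptotically exact coverage.

**Theorem 2 (functional limits).** Assume (A1)–(A4) with $\mathcal X=\{x\}$, and $\Delta_n\to0$.

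(a) Take a single feature $\phi$, and let $\Sigma_z$ be the covariance operator of $\phi(Y)$ given $X=z$. Suppose that $\operatorname{tr}\Sigma_z$ and each $\langle\Sigma_zh,h\rangle$ are continuous at $z=x$. Then
$$
\frac{\hat\mu(x)-\mu(x)}{|W(x)|}\Rightarrow N(0,\Sigma_x)\quad\text{in }\mathcal H .
$$

(b) Take $\mathcal H=\mathbb R$. Suppose that $\operatorname{Cov}(\phi_\theta(Y),\phi_{\theta'}(Y)\mid X=z)$ is continuous at $z=x$, uniformly in $\theta,\theta'$. Then $(\hat\mu(x,\cdot)-\mu(x,\cdot))/|W(x)|$ converges weakly in $\ell^\infty(\Theta)$ to the Brownian bridge of the law of $Y$ given $X=x$.

For distribution functions, the continuity in (b) follows from (A4). In particular, if $Y$ is real and $F(\cdot\mid x)$ is continuous, then $\sup_y|\hat F(y\mid x)-F(y\mid x)|/|W(x)|$ has the Kolmogorov limit law. The proof shows that $|W(x)|$ is equivalent in probability to a deterministic sequence. The delta method therefore applies to every Hadamard differentiable functional of $F(\cdot\mid x)$.

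It remains to bound $d_n$. Put $q=\pi/p$ with $0<\pi\le1$ if $p\ge2$, and $q=1$ if $p=1$. Let $0<\alpha\le1/5$.

**(B1)** Each child contains at least a fraction $\alpha$ of its parent's $I$-points. Given the subsample and the preceding splits on its path, a split uses each coordinate with probability at least $q$.

**(B2)** The average of $f$ over a box containing $x$ tends to $f(x)$ as the diameter of the box tends to zero, uniformly in $x\in\mathcal X$.

Condition (B1) is assumed in [1, 2]. Condition (B2) holds on the whole cube if $f$ is continuous. For $\mathcal X=\{x\}$, it holds at every continuity point of $f$, and at almost every $x$ by the strong differentiation theorem [10].

**Theorem 3 (sharp exponent).** Let $\gamma_*\in(0,1]$ be the unique solution of
$$
q(1-\alpha)^{1-\gamma}+(1-q)\alpha^{-\gamma}=1, \tag{2}
$$
and let $\beta_*=1/(1+2\gamma_*)$. Then $\gamma_*>1.79\,\gamma_{\rm WA}$, and the following hold.

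(a) Under (A1), (A2), (B1) and (B2), $d_n=O(s^{-\gamma})$ for every $\gamma<\gamma_*$. Hence $\Delta_n\log^2n\to0$ whenever $s\asymp n^\beta$ with $\beta_*<\beta<1$ and $B\ge(\log n)^{8c+17}$.

(b) Let $X$ be uniform, let $Y$ be the first coordinate of $X$ plus independent standard normal noise, and use the Gaussian kernel. There is a rule satisfying (A2) and (B1) such that, for $B=\infty$ and $s\asymp n^\beta$ with $0<\beta<\beta_*$,
$$
\sqrt{n/s}\,\|\hat\mu(0)-\mu(0)\|\to\infty\quad\text{in probability}. \tag{3}
$$

(c) Let $p=2$ and keep this response model. For every $\beta\in(0,1)$, there are a density satisfying (A1) and a rule satisfying (A2) and (B1) for which (3) holds with $B=\infty$ and $s\asymp n^\beta$.

For $B=\infty$, both $|W(x)|$ and the scale $\sigma_n$ of [1] are $O(\sqrt{s/n})$. So (3) rules out a limit law under either normalization.

For example, take $p=2$, $\pi=1$ and $\alpha=0.2$. The threshold for $\beta$ drops from about $0.935$ to about $0.828$. The supremum of the rate exponent $(1-\beta)/2$ rises from about $0.032$ to about $0.086$.

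**Scope.** Features and leaf sizes are bounded, and $s\asymp n$ is not covered. The exponent $1/8$ is not optimized; for finitely many real targets, the Gaussian approximation in [4] has exponent $1/4$. Sharpness in Theorem 3 refers to the class of rules allowed in [1, 2], and not to a particular splitting criterion.

## 3. Tools

Write $L=\log n$. The constants $C$ and $c'>0$ may change from line to line. Theorem 1(a) is trivial when $\Delta_n\ge1$. In Sections 3–6 we may therefore assume that $n$ is large and that $\rho\le L^{-c_0}$, with $c_0=c_0(p)$ as large as needed.

For nonnegative random variables, write $\xi\prec\zeta$ if there is an exponent $c_1=c_1(p)$ such that, for every $D$ and some $C_D$,
$$
P(\xi>C_DL^{c_1}\zeta)\le C_Dn^{-D}.
$$
These bounds will be uniform in deterministic parameters such as $x$ and $\theta$. They are preserved by sums, products and maxima over $n^{O(1)}$ indices. We write $O_\prec(\zeta)$ for a term whose norm is $\prec\zeta$. We use three facts, sometimes conditionally.

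**(T1)** Suppose $\xi\prec\zeta$ and $\xi\le n^C$, where $\zeta\ge1/n$ is $\mathcal G$-measurable. Then $E[\xi\mid\mathcal G]\prec\zeta$. This follows from Markov's inequality applied to the conditional probability of the exceptional event.

**(T2)** Let $V_i$ be independent, centered and Hilbert-valued, with $\|V_i\|\le b$. Bernstein's inequality [11] gives
$$
\Big\|\sum_iV_i\Big\|\prec\Big(\sum_iE\|V_i\|^2\Big)^{1/2}+b.
$$
A centered Gaussian element $G$ satisfies $P(\|G\|>t)\le2\exp(-c't^2/E\|G\|^2)$.

**(T3)** Consider a countable class of $[0,2]$-valued functions whose $L_1(Q)$ covering numbers are polynomial, uniformly in $Q$. Fix $\eta,D>0$. By [12, Theorem 3], with probability at least $1-n^{-D}$, every $h$ in the class satisfies
$$
\Big|\sum_ih(Z_i)-nEh\Big|\le\eta\,nEh+C_{\eta,D}\log n.
$$

**Lemma 4.** Let $V$ be a Hilbert-valued function of a tree's subsample and seed, with $\|V\|\le1$. Let $\bar V$ be its forest average. Then
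$$
\|E[V\mid\mathcal D]-EV\|+\|\bar V-E[V\mid\mathcal D]\|\prec\rho^{1/2}.
$$
If $V\in[0,1]$, then $\bar V\prec EV+\rho$. Also $w_i(x)\le r$ and $\sup_{i,x}W_i(x)\prec\rho$.

*Proof.* We use Hoeffding's averaging argument [13]. Grow $\lfloor n/s\rfloor$ trees on disjoint blocks of a random permutation of the data. Their values of $V$ are i.i.d., and their average has conditional expectation $E[V\mid\mathcal D]$ given $\mathcal D$. By (T2) and (T1),
$$
\|E[V\mid\mathcal D]-EV\|\prec(rE\|V\|^2)^{1/2}+r.
$$
Conditionally on $\mathcal D$, (T2) gives
$$
\|\bar V-E[V\mid\mathcal D]\|\prec\big(E[\|V\|^2\mid\mathcal D]/B\big)^{1/2}+1/B .
$$
These two bounds imply the first two claims. For the last, use $S_i(x)\le1\{i\in I\}$ and $P(i\in I\mid\mathcal D)=r$, and apply the conditional bound to $1\{i\in I\}$. ∎

The next lemma adapts the soft-maximum method of Chernozhukov, Chetverikov and Kato [14] to maxima of Hilbert norms. On $\mathcal H^N$, $N\ge2$, put $\|y\|_\infty=\max_k\|y_k\|$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\lambda>0$ and $t\in\mathbb R$, define
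$$
\nu_k(y)=\sqrt{1+\lambda^2\|y_k\|^2},\qquad \psi(y)=\chi\Big(\log\sum_ke^{\nu_k(y)}-\lambda t\Big).
$$
Then
$$
1\{\|y\|_\infty\le t-(1+\log N)/\lambda\}\le\psi(y)\le1\{\|y\|_\infty\le t+1/\lambda\}. \tag{4}
$$

**Lemma 5.** The following bounds hold uniformly in $y\in\mathcal H^N$ and $t$.

(a) Let $V_1,\dots,V_M$ be i.i.d. and centered in $\mathcal H^N$. Suppose $\|V_i\|_\infty\le b$, $M\max_kE\|V_{1k}\|^2\le b_2$ and $\lambda b\sqrt{\log N}\le1$. If $G$ is centered Gaussian with the covariance of $\sum_iV_i$, then
$$
\Big|E\psi\Big(y+\sum_iV_i\Big)-E\psi(y+G)\Big|\le C\lambda^3bb_2.
$$

(b) Let $G$ and $\tilde G$ be centered Gaussian in $\mathcal H^N$. Suppose their covariance blocks differ by at most $\eta$ in Hilbert–Schmidt norm, and the traces of their diagonal blocks differ by at most $\eta$. Then
$$
|E\psi(y+G)-E\psi(y+\tilde G)|\le C\lambda^2\eta.
$$

*Proof.* Let $\varpi_k=e^{\nu_k}/\sum_le^{\nu_l}$. For $1\le j\le3$, the $j$th derivative of $\nu_k$ in direction $h$ is bounded by $C(\lambda\|h_k\|)^j$, with $C=1$ when $j=1$. The chain rule and Hölder's inequality for the probability vector $\varpi$ give
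$$
|D^3\psi(y)[h,h,h]|\le C\lambda^3\sum_k\varpi_k(y)\|h_k\|^3,\qquad
\varpi_k(y+h)\le e^{2\lambda\|h\|_\infty}\varpi_k(y).
$$

(a) Replace the $V_i$ one at a time by independent Gaussians $G_i$ with the same covariance. In the Taylor expansion, the terms of order at most two cancel in expectation. Each replacement therefore costs at most
$$
C\lambda^3\max_kE\big[e^{2\lambda\|V_i\|_\infty}\|V_{ik}\|^3+e^{2\lambda\|G_i\|_\infty}\|G_{ik}\|^3\big].
$$
The Gaussian tail bound, a union bound and $\lambda b\sqrt{\log N}\le1$ give $Ee^{4\lambda\|G_i\|_\infty}\le C$. The tail bound also gives $(E\|G_{ik}\|^6)^{1/2}\le CbE\|V_{ik}\|^2$. By Cauchy–Schwarz, each replacement costs at most $C\lambda^3bb_2/M$.

(b) Put $e_k=\lambda y_k/\nu_k$, so that $\|e_k\|\le1$. As a function of $y_k$, $\nu_k$ has gradient $\lambda e_k$ and Hessian $\lambda^2(\mathrm{Id}-e_k\otimes e_k)/\nu_k$. So the Hessian blocks of $\psi$ have the form
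$$
c_{kl}\,e_k\otimes e_l+1\{k=l\}\,c_k\,\mathrm{Id},\qquad \sum_{k,l}|c_{kl}|+\sum_k|c_k|\le C\lambda^2.
$$
Take $G$ and $\tilde G$ independent. By Gaussian integration by parts,
$$
\frac{d}{du}E\psi\big(y+\sqrt u\,G+\sqrt{1-u}\,\tilde G\big)=\tfrac12E\operatorname{tr}\big[D^2\psi\,(\operatorname{Cov}G-\operatorname{Cov}\tilde G)\big].
$$
The right side is bounded by $C\lambda^2\eta$. ∎

## 4. The forest weights

The main difficulty is that the responses used for estimation in one tree determine the splits of other trees. Thus $W(x)$ depends on the responses it multiplies. This section shows that the dependence is negligible.

Put $\varepsilon_i(\theta)=\phi_\theta(Y_i)-\mu(X_i,\theta)$, and define
$$
K(x,z)=E[S_i(x)\mid X_i=z,\ i\in I],\qquad a_i(x)=rK(x,X_i).
$$
By honesty, $S_i(x)$ does not depend on $Y_i$, so $a_i(x)=E[S_i(x)\mid Z_i]$. Also $0\le K\le1$ and $EK(x,X)=1/m$.

For a bounded Hilbert-valued function $h$, define
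$$
\Gamma(x,x';h)=\sum_iE\big[\{a_i(x)a_i(x')+B^{-1}S_i(x)S_i(x')\}\,h(Z_i)\big],\qquad \sigma^2(x)=\Gamma(x,x;1).
$$

**Lemma 6.** We have $c'rL^{-p}+(2\kappa B)^{-1}\le\sigma^2(x)\le\rho$. For $x\in\mathcal X$, there is a probability measure $\omega_x$ on the cube such that
$$
\frac{\Gamma(x,x;h)}{\sigma^2(x)}=\int E[h(Z)\mid X=z]\,\omega_x(dz),\qquad \int|z-x|\,\omega_x(dz)\le CL^pd_n. \tag{5}
$$

*Proof.* We have $\sigma^2(x)=rm\,EK(x,X)^2+B^{-1}E|S(x)|^2$, and $1/(2\kappa)\le|S(x)|^2\le1$. This gives the upper bound.

For the lower bound we follow the potential-nearest-neighbor argument of [15, 2]. If $S_i(x)>0$, the box spanned by $x$ and $X_i$ contains fewer than $2\kappa$ other $I$-points. For large $C$, a binomial tail bound then gives $K(x,z)\le1/(2m)$ outside the set
$$
\Omega=\Big\{z:\prod_j|z_j-x_j|\le CL/m\Big\}.
$$
A product of $p$ independent uniform variables is at most $t\le1$ with probability $t\sum_{j=0}^{p-1}\log^j(1/t)/j!$. Hence $P(X\in\Omega)\le CL^p/m$. Since $E[K(x,X)1_\Omega(X)]\ge1/(2m)$, Cauchy–Schwarz gives $EK(x,X)^2\ge c'/(mL^p)$.

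Define $\omega_x(F)=\Gamma(x,x;1\{X\in F\})/\sigma^2(x)$. The identity in (5) holds because neither $a_i(x)$ nor $S_i(x)$ depends on $Y_i$. Finally, $a_i\le r$ and $S_i\le1$ give
$$
\Gamma(x,x;|X-x|)\le\rho\,E\sum_iS_i(x)|X_i-x|\le\rho\,d_n.\qquad∎
$$

**Lemma 7 (linearization).** For fixed $x$ and $\theta$,
$$
|w(x)-a(x)|\prec r,\qquad \Big\|\sum_i(w_i(x)-a_i(x))\,\varepsilon_i(\theta)\Big\|\prec r .
$$

*Proof.* We decouple by a random partition of the sample; a related device appears in [4]. Let $\mathcal A$ be a uniformly random set of $n_1=\lfloor n/2\rfloor$ indices. Drawing $I$ from $\mathcal A$ and $J$ from its complement leaves the law of a tree unchanged. Put $K_i=K(x,X_i)$ and
$$
w_i^{\mathcal A}=E[S_i(x)\mid\mathcal D,\mathcal A],\qquad a_i^{\mathcal A}=\frac m{n_1}K_i\,1\{i\in\mathcal A\}.
$$
Then $w(x)-a(x)=E[w^{\mathcal A}-a^{\mathcal A}\mid\mathcal D]$. By (T1), it suffices to prove both bounds for $w^{\mathcal A}-a^{\mathcal A}$.

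For $i\in\mathcal A$ we have $w_i^{\mathcal A}=(m/n_1)V_i$, where $V_i=E[S_i(x)\mid\mathcal D,\mathcal A,i\in I]$. Choose at random $\lfloor n_1/m\rfloor$ disjoint blocks of size $m-1$ in $\mathcal A\setminus\{i\}$, and equally many disjoint blocks of size $m$ outside $\mathcal A$. Pair the blocks, insert $i$ at a random position in each block of the first kind, and grow a tree on each pair.

Given $(\mathcal A,Z_i)$, the resulting values of $S_i(x)$ are i.i.d. in $[0,1]$ with mean $K_i$. Given $(\mathcal A,\mathcal D)$, each has mean $V_i$. By (T2) and (T1),
$$
|V_i-K_i|\prec\sqrt{rK_i}+r .
$$
Together with $|V_i-K_i|\le V_i+K_i$, this gives $(V_i-K_i)^2\prec r(V_i+K_i)$, as one sees by treating $K_i\ge r$ and $K_i<r$ separately. Summing over $i\in\mathcal A$ gives
$$
|w^{\mathcal A}-a^{\mathcal A}|^2\prec r^2\sum_i(w_i^{\mathcal A}+a_i^{\mathcal A})\prec r^2 .
$$
The last step uses $\sum_iw_i^{\mathcal A}=1$, and (T2) for $\sum_ia_i^{\mathcal A}$, which has mean $1$.

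By honesty, $w^{\mathcal A}-a^{\mathcal A}$ is determined by $\mathcal A$, the covariates and the responses outside $\mathcal A$. It vanishes outside $\mathcal A$. Given those variables, the $\varepsilon_i(\theta)$ with $i\in\mathcal A$ are independent and centered. So (T2) gives
$$
\Big\|\sum_i(w_i^{\mathcal A}-a_i^{\mathcal A})\,\varepsilon_i(\theta)\Big\|\prec|w^{\mathcal A}-a^{\mathcal A}|\prec r.\qquad∎
$$

**Lemma 8 (the weights estimate the covariance).** For fixed $x$, $x'$ and $h$ with $\|h\|\le1$,
$$
\Big\|\sum_iW_i(x)W_i(x')h(Z_i)-\Gamma(x,x';h)\Big\|\prec\rho^{3/2}.
$$

*Proof.* Write $Q(y,y')=\sum_iy_iy_i'h(Z_i)$. Its norm is at most $|y||y'|$, and at most $|y|_1\max_i|y_i'|$. On weight vectors, a prime denotes evaluation at $x'$.

The summands of $Q(a,a')$ are independent and bounded by $r^2$. Their second moments sum to at most $r^3$. Thus $Q(a,a')=EQ(a,a')+O_\prec(r^{3/2})$. Lemma 7 and $|w|,|w'|\le\sqrt r$ then give
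$$
Q(w,w')=EQ(a,a')+O_\prec(r^{3/2}). \tag{6}
$$
This settles the case $B=\infty$.

For finite $B$, index the trees by $t$ and write
$$
Q(W,W')=B^{-2}\sum_tQ(S^t,S'^t)+(1-B^{-1})\,Q^\circ,
$$
where $Q^\circ$ is the average of $Q(S^t,S'^{u})$ over $t\ne u$. By Lemma 4, the first term is $B^{-1}EQ(S,S')+O_\prec(\rho^{3/2})$.

Split the trees at random into groups of sizes $\lfloor B/2\rfloor$ and $\lceil B/2\rceil$, with average weights $W^{(1)}$ and $W^{(2)}$. Then $Q^\circ$ is the mean of $Q(W^{(1)},W'^{(2)})$ over this split.

Condition on the split, the data and the second group. Then $Q(W^{(1)},W'^{(2)})$ is an average of i.i.d. terms with mean $Q(w,W'^{(2)})$. Each term has norm at most $\max_iW_i'^{(2)}\prec\rho$. By (T2), replacing $W^{(1)}$ by $w$ costs $O_\prec(\rho B^{-1/2})$. In the same way, replacing $W'^{(2)}$ by $w'$ costs $O_\prec(rB^{-1/2})$.

By (T1), $Q^\circ=Q(w,w')+O_\prec(\rho^{3/2})$. Since $\|Q(w,w')\|/B\le\rho^2$, the lemma follows from (6). ∎

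The weights need not be continuous in $x$. We therefore discretize using the distribution of the split thresholds.

**Lemma 9 (discretization).** There are deterministic points $u_k=(x_k,\theta_k)\in\mathcal X\times\Theta$, $k\le N\le n^C$, and an assignment of an index $k$ to each $u=(x,\theta)$ that sends grid points to themselves, with the following properties. Simultaneously for all $u$,
$$
|W(x)-W(x_k)|_1\prec\rho,\qquad \sum_iW_i(x)|X_i-x|\prec d_n+\rho, \tag{7}
$$
$$
\sum_i\big(\|\phi_\theta(Y_i)-\phi_{\theta_k}(Y_i)\|+\|\varepsilon_i(\theta)-\varepsilon_i(\theta_k)\|\big)\prec1. \tag{8}
$$
Any prescribed point may be added to the grid.

*Proof.* Let $F_j(z)$ be the expected number of splits of a tree along coordinate $j$ with threshold at most $z$. It is nondecreasing and at most $m$. The level sets of $\lfloor nF_j\rfloor$ divide $[0,1]$ into at most $nm+1$ intervals. Their products divide the cube into at most $(nm+1)^p$ cells.

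A threshold separates $z<z'$ exactly when it lies in $(z,z']$. So the expected number of thresholds along coordinate $j$ that separate two points of a given interval is at most $1/n$. A given cell therefore fails to lie in a single leaf with probability at most $p/n$. By Lemma 4, the fraction of trees for which it fails is $\prec\rho$, simultaneously for all cells.

Choose one point of $\mathcal X$ in each cell that meets $\mathcal X$. This gives the first bound in (7). For the second, note that $\sum_iW_i(x)|X_i-x|$ is at most the forest average of $\operatorname{diam}R(x)$. Replacing $x$ by $x_k$ changes this average by $O_\prec(\rho)$, and Lemma 4 applies at $x_k$.

For $\Theta$, take a $1/n$-net from (A3), with $Q$ the law of $Y$. The functions $\|\phi_\theta-\phi_{\theta'}\|$ have uniformly polynomial covering numbers. So (T3) gives
$$
\xi:=\sup_\theta\sum_i\|\phi_\theta(Y_i)-\phi_{\theta_k}(Y_i)\|\prec1.
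$$
By Jensen's inequality and (T1),
$$
\sup_\theta\sum_i\|\mu(X_i,\theta)-\mu(X_i,\theta_k)\|\le E[\xi\mid X_1,\dots,X_n]\prec1.
$$
This proves (8). Take the product of the two finite sets as the grid. ∎

## 5. Proof of Theorem 1

Repeat a grid point if necessary, so that $N\ge2$. Write $\sigma_k=\sigma(x_k)$ and $\Xi(u)=(\hat\mu(u)-\mu(u))/|W(x)|$. Let $G$ be centered Gaussian in $\mathcal H^N$ with covariance blocks
$$
E[G_k\otimes G_l]=\frac{\Gamma\big(x_k,x_l;\varepsilon(\theta_k)\otimes\varepsilon(\theta_l)\big)}{\sigma_k\sigma_l}. \tag{9}
$$
Step 2 below shows that this is a covariance.

**Proposition 10.** For suitable $C$ and $c$ in the definition of $\Delta_n$, the following hold.

(i) For every $h\in\mathcal H$, the laws of $\sup_u\|\Xi(u)+h\|$ and $\max_k\|G_k+h\|$ are within Lévy distance $\Delta_n/2$.

(ii) With probability at least $1-1/n$, the conditional law of $T^*$ is within Lévy distance $\Delta_n/2$ of the law of $\|G\|_\infty$.

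*Proof.* **Step 1: reduction to the grid.** For a single tree, put $U_k=\sum_iS_i(x_k)\varepsilon_i(\theta_k)$. By honesty, $EU_k=0$ and
$$
E[U_k\otimes U_l]=\sum_iE\big[S_i(x_k)S_i(x_l)\,\varepsilon_i(\theta_k)\otimes\varepsilon_i(\theta_l)\big]. \tag{10}
$$
Let $\Xi_k^\circ=\bar U_k/\sigma_k$. Lemmas 4 and 6 give $\|\Xi^\circ\|_\infty\prec1$. Lemmas 6 and 8, together with (7), give
$$
|W(x)|=\sigma_k+O_\prec(\rho)=\sigma_k\big(1+O_\prec(\rho^{1/2})\big), \tag{11}
$$
simultaneously for all $x\in\mathcal X$.

By (7), (8) and $\max_iW_i\prec\rho$, we have $\sum_iW_i(x)\varepsilon_i(\theta)=\bar U_k+O_\prec(\rho)$. By (A4) and (7), we have $\sum_iW_i(x)\mu(X_i,\theta)=\mu(u)+O_\prec(d_n+\rho)$. Therefore
$$
\sup_u\|\Xi(u)-\Xi^\circ_{k(u)}\|\prec\rho^{1/2}+d_n\rho^{-1/2}. \tag{12}
$$

**Step 2: Gaussian approximation.** As in [5], we treat the tree randomness conditionally on the data. Put
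$$
V_{ik}=\frac{a_i(x_k)\varepsilon_i(\theta_k)}{\sigma_k},\qquad V'_{tk}=\frac{U_k^t-E[U_k\mid\mathcal D]}{B\sigma_k}.
$$
By Lemma 7,
$$
\Xi^\circ=\sum_{i\le n}V_i+\sum_{t\le B}V_t'+O_\prec(\rho^{1/2}),
$$
where the second sum is absent if $B=\infty$.

The $V_i$ are i.i.d. and centered, and so are the $V'_t$ given $\mathcal D$. By Lemma 6, both families satisfy the bounds of Lemma 5(a) with $b=CL^{p/2}\rho^{1/2}$ and $b_2=C$. Take $\lambda=\rho^{-1/8}$. Then $\lambda b\sqrt{\log N}\le1$, because $\rho\le L^{-c_0}$. We make three replacements inside $E\psi$, with an arbitrary deterministic shift.

1. Given $\mathcal D$, replace $\sum_tV'_t$ by a Gaussian with the same conditional covariance, using Lemma 5(a).
2. Replace that Gaussian by one independent of $\mathcal D$, with blocks $E[U_k\otimes U_l]/(B\sigma_k\sigma_l)$, using Lemma 5(b). Here $\eta\prec\rho^{1/2}$. This follows from Lemma 4 applied to $U_k$, $U_k\otimes U_l$ and $\|U_k\|^2$, together with $B\sigma_k^2\ge1/(2\kappa)$.
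3. Replace $\sum_iV_i$ by an independent Gaussian with the same covariance, using Lemma 5(a).

By (10), the two final Gaussians sum to a Gaussian with covariance (9). The total cost is at most $\lambda^3\rho^{1/2}=\rho^{1/8}$, up to a constant and a power of $L$ that depends only on $p$. The smoothing width in (4) is at most $CL\rho^{1/8}$. Together with (12), this proves (i).

**Step 3: the bootstrap.** Let $G_k^*=\sigma_k^{-1}\sum_ig_iW_i(x_k)\varepsilon_i(\theta_k)$. Given the data and the trees, $G^*$ is Gaussian. Apply Lemma 8 to $\varepsilon(\theta_k)\otimes\varepsilon(\theta_l)$ and to $\|\varepsilon(\theta_k)\|^2$. It shows that Lemma 5(b) compares $G^*$ with $G$, with $\eta\prec\rho^{1/2}$. Also $\|G^*\|_\infty\prec1$.

It remains to compare $T^*$ with $\|G^*\|_\infty$. By (7) and (8), $\|\hat\mu(u)-\hat\mu(u_k)\|\prec\rho$. The same bounds and $\max_i|g_i|\prec1$ show that replacing $u$ by $u_k$ changes the sum in the numerator of $T^*$ by $O_\prec(\rho)$.

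At $u_k$, that sum differs from $\sigma_kG_k^*$ by
$$
\sum_ig_iW_i(x_k)\{\mu(X_i,\theta_k)-\hat\mu(u_k)\}.
$$
This difference is conditionally Gaussian. Its conditional second moment is at most
$$
2\max_iW_i(x_k)\sum_iW_i(x_k)\big(\Lambda|X_i-x_k|+\|\hat\mu(u_k)-\mu(u_k)\|\big)\prec\rho\,(d_n+\rho^{1/2}).
$$
Using (11), we obtain
$$
\big|T^*-\|G^*\|_\infty\big|\prec\rho^{1/4}+d_n^{1/2}\le2\rho^{1/4}+d_n\rho^{-1/2}.
$$
By Markov's inequality, outside an event of probability $n^{-2}$, this bound fails with conditional probability at most $1/n$. Together with (4), this proves (ii). ∎

**Proof of Theorem 1(a).** The first claim follows from Proposition 10 with $h=0$. Let $t_\pm$ be the $(1-\delta\pm\Delta_n)$-quantiles of $T$. If a level lies outside $(0,1)$, the corresponding coverage inequality is trivial. With probability at least $1-1/n$, the Lévy bound gives
$$
t_--\Delta_n\le\hat c\le t_++\Delta_n . \tag{13}
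$$
Both coverage inequalities follow, since $1/n\le\Delta_n$. ∎

**Proof of Theorem 1(b).** We may take $c\ge p$, so that $L^pd_n\to0$. Add $(x_0,\theta_0)$ to the grid. By (5), the corresponding coordinate of $G$ has variance bounded away from zero. We claim that, for $0<\eta\le1$,
$$
\sup_tP(t<\|G\|_\infty\le t+\eta)\le CL\sqrt\eta+2/n . \tag{14}
$$

If $t\le\sqrt\eta$, that one coordinate gives the bound $C\sqrt\eta$.

If $t>\sqrt\eta$, discard all coordinates with standard deviation below $\varsigma=\sqrt{\eta/(2\log(nN))}$. The probability that any of them exceeds $t$ in absolute value is at most $2/n$. Nazarov's inequality [16, Lemma A.1] says that the maximum absolute value of at most $N$ centered jointly Gaussian variables, each with standard deviation at least $\varsigma$, lies in an interval of length $\eta$ with probability at most $C\eta\sqrt{\log(2N)}/\varsigma$. This proves (14).

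By (14) and Proposition 10(i), the law of $T$ gives mass $o(1)$ to intervals of length $2\Delta_n$, uniformly in their position. Now (13) gives $P(T\le\hat c)\to1-\delta$. ∎

## 6. Proof of Theorem 2

By (11), $|W(x)|/\sigma(x)\to1$ in probability. By (5), $\omega_x$ converges weakly to the point mass at $x$.

**(a)** The Gaussian in Proposition 10 has covariance $\int\Sigma_z\,\omega_x(dz)$. Its trace and its quadratic forms converge to those of $\Sigma_x$.

For a unit vector $e$, we have $\|y+te\|-t\to\langle y,e\rangle$ as $t\to\infty$. Apply Proposition 10(i) with $h=te$, and let $t\to\infty$ with $n$ fixed. The laws of $\langle\Xi,e\rangle$ and $\langle G,e\rangle$ are then within Lévy distance $\Delta_n$. Hence all finite-dimensional projections of $\Xi$ have the asserted limits.

Let $\Pi_j$ be the projection onto the first $j$ vectors of an orthonormal basis. Proposition 10(i), applied to the feature $(\mathrm{Id}-\Pi_j)\phi$, gives
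$$
\limsup_nP\big(\|(\mathrm{Id}-\Pi_j)\Xi\|>2\eta\big)\le\eta^{-2}\operatorname{tr}\big((\mathrm{Id}-\Pi_j)\Sigma_x\big).
$$
The right side tends to zero as $j\to\infty$. This proves (a).

**(b)** Finite-dimensional convergence follows from (a). Let $e_z(\theta,\theta')^2=\operatorname{Var}(\phi_\theta(Y)-\phi_{\theta'}(Y)\mid X=z)$, and put $\bar e^{\,2}=\int e_z^2\,\omega_x(dz)$. Then $\bar e\to e_x$ uniformly. By (A3), both pseudometrics have $t$-covering numbers at most $(2A/t^2)^v$ for $t\le1$.

Fix $\eta\in(0,1/4)$. Apply Proposition 10(i) to the features $(\phi_\theta-\phi_{\theta'})/2$ with $e_x(\theta,\theta')<\eta$. They satisfy (A3) and (A4) with different constants, which changes $C$ but not $c$.

The resulting Gaussian vector consists of halved increments of a process with canonical pseudometric $\bar e$. For large $n$, these increments are over distances at most $2\eta$. By Dudley's entropy bound, their expected maximum absolute value is at most $C\eta\sqrt{\log(1/\eta)}$.

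Thus $\Xi$ is asymptotically uniformly $e_x$-equicontinuous in probability, and $\Theta$ is totally bounded under $e_x$. With finite-dimensional convergence, this gives weak convergence [17, Theorems 1.5.4 and 1.5.7]. ∎

**Recovering the theorem of [1].** Assumptions (D2), (D3) and (D7) of [1] imply the continuity required in (a). Their $\sigma_n^2$ is the variance of the Hájek projection of $\hat\mu(x)$ for $B=\infty$.

The projection of $\sum_iw_i\varepsilon_i$ is $\sum_ia_i\varepsilon_i$, whose variance is $\sigma^2(x)(\operatorname{tr}\Sigma_x+o(1))$. The remaining part, $\sum_iw_i(\mu(X_i)-\mu(x))$, is a U-statistic of order $s$. Its variance is at most $C(s/n)d_n=o(\sigma^2(x))$.

Hence $\sigma_n^2/|W(x)|^2\to\operatorname{tr}\Sigma_x$ in probability. Theorem 2(a) therefore yields their limit $N(0,\Sigma_x/\operatorname{tr}\Sigma_x)$. It does so throughout the range (1) at every point where their diameter bound $d_n=O(s^{-\gamma_{\rm WA}})$ is valid.

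## 7. Proof of Theorem 3

Let $g(\gamma)$ be the left side of (2). It is continuous and strictly increasing, with $g(0)<1\le g(1)$. So $\gamma_*$ is well defined. Also
$$
g(\gamma)\le\alpha^{-\gamma}(1-q\alpha)<\alpha^{-\gamma}e^{-q\alpha},
$$
which gives $\gamma_*>q\alpha/\log(1/\alpha)$. For $\alpha\le1/5$ we have $2\alpha/\log(1/(1-\alpha))>1.79$. Hence $\gamma_*>1.79\,\gamma_{\rm WA}$.

### Proof of (a)

Fix $0<\gamma<\gamma'<\gamma_*$, and choose $\eta\in(0,1)$ with $(1+\eta)^3g(\gamma')\le1$. Let $N(R)$ be the number of $I$-points in a box $R$.

Apply (T3) to the $m$ points of the $I$-sample and to indicators of rational boxes. The bound extends to all boxes by taking limits. For large $m$, with probability at least $1-1/m$,
$$
(1+\eta)^{-1}\le\frac{N(R)}{mP(X\in R)}\le1+\eta\quad\text{whenever }N(R)\ge\log^2m. \tag{15}
$$
Condition on a subsample for which (15) holds.

Fix $x\in\mathcal X$. Let $R_0\supset R_1\supset\cdots$ be the nodes containing $x$, and write $N_t=N(R_t)$. Let $\tau$ be the first $t$ with $N_t<\alpha^{-1}\log^2m$. For large $m$, every $R_t$ with $t<\tau$ is split, and (15) applies to both children. Each such split removes at least a fraction $\alpha f_{\min}/(4f_{\max})$ of the side being split.

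By (B2), there is therefore an integer $k_0$, independent of $x$ and $m$, with the following property. Once every coordinate has been split $k_0$ times, the averages of $f$ over successive nodes differ by a factor of at most $1+\eta$. Let $\tau_1$ be the minimum of that time and $\tau$.

By (B1),
$$
P(\tau_1>t)\le p\,P(\mathrm{Bin}(t,q)<k_0).
$$
Since $(1-q)\alpha^{-\gamma'}<g(\gamma')<1$, it follows that $E\alpha^{-\gamma'\tau_1}\le C$.

Fix a coordinate $j$. Let $\ell_t$ be the length of $R_t$ in that coordinate, and put
$$
M_t=\ell_t\,(m/N_t)^{\gamma'}.
$$
Consider a time $\tau_1\le t<\tau$. A split along $j$ multiplies $M_t$ by at most
$$
(1+\eta)^3(N_{t+1}/N_t)^{1-\gamma'}\le(1+\eta)^3(1-\alpha)^{1-\gamma'}.
$$
Any other split multiplies it by at most $\alpha^{-\gamma'}$. The first case has conditional probability at least $q$, and $(1-\alpha)^{1-\gamma'}\le\alpha^{-\gamma'}$. So the expected multiplier is at most $(1+\eta)^3g(\gamma')\le1$.

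Thus $M_t$ is a supermartingale between $\tau_1$ and $\tau$, and
$$
EM_\tau\le EM_{\tau_1}\le E\alpha^{-\gamma'\tau_1}\le C.
$$
This gives $E\ell_\tau\le C(m^{-1}\log^2m)^{\gamma'}$. Sum over the coordinates and add $\sqrt p/m$ for the failure of (15). We obtain $d_n=O(m^{-\gamma})$.

Finally, $d_n\rho^{-1/2}\le Cn^{(1-\beta)/2-\beta\gamma}$. The exponent is negative when $\beta>\beta_*$ and $\gamma$ is close to $\gamma_*$. The condition on $B$ gives $L^{c+2}\rho^{1/8}\to0$. ∎

### Preparation for (b) and (c)

Use the kernel $k(y,y')=e^{-(y-y')^2/2}$. The response model satisfies assumptions (D2)–(D7) of [1]. Conditions (D2)–(D5) are checked there. Condition (D6) holds because $Y$ has full support and the RKHS contains no nonzero constants. Condition (D7) holds because the Gaussian convolution of a bounded function is Lipschitz.

Both rules below split every node with $N\ge2\kappa$ points, along an independently chosen coordinate. The threshold is the $(N'+1)$th order statistic of the node's $I$-points, so the left child has $N'$ points. The number $N'$ depends only on $N$ and the coordinate.

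The point $0$ always goes left. Given the path to a node containing $0$, the points in that node are i.i.d. with density proportional to $f$ on the node. Hence, given the coordinates, the fractions of probability mass retained along the path are independent $\mathrm{Beta}(N'+1,N-N')$ variables.

Let $\ell$ be the first side length of $R(0)$. In both examples $f$ is nondecreasing in the first coordinate. So the first coordinate of a point in $R(0)$ has conditional mean at least $\ell/2$.

The function
$$
z_1\mapsto E[k(2,Y)\mid X=z]=2^{-1/2}e^{-(z_1-2)^2/4}
$$
has derivative bounded below by a positive constant on $[0,1]$. Therefore
$$
E\langle\hat\mu(0)-\mu(0),k(2,\cdot)\rangle\ge c'E\ell .
$$
The inner product is a bounded U-statistic of order $s$, so its variance is $O(s/n)$. By Chebyshev's inequality, (3) holds as soon as
$$
\sqrt{n/s}\;E\ell\to\infty. \tag{16}
$$

### Proof of (b)

Choose coordinate 1 with probability $q$, and otherwise choose uniformly among the other coordinates. Let $h(N)=\max(\kappa,\lceil\alpha N\rceil)$, which is at most $N/2$. Take $N'=N-h(N)$ for coordinate 1, and $N'=h(N)$ otherwise. This rule satisfies (A2) and (B1).

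Let $\iota_t$ be the indicator that step $t$ on the path of $0$ uses coordinate 1. Put $\zeta_t=1-\alpha$ if $\iota_t=1$, and $\zeta_t=\alpha$ otherwise. The depth $D$ of the leaf is a bounded stopping time for the sequence of coordinates.

We have $|\log(N_{t+1}/(\zeta_tN_t))|\le C/N_t$. Also $\sum_t1/N_t\le C$, because $N_t$ decreases geometrically. So $\prod_{t<D}\zeta_t\asymp1/m$. The means of the Beta variables give
$$
E\ell=E\prod_{t<D}\Big(\frac{N_{t+1}+1}{N_t+1}\Big)^{\iota_t}\ge c'E\prod_{t<D}\zeta_t^{\iota_t}\ge c'm^{-\gamma_*}E\prod_{t<D}\zeta_t^{\iota_t-\gamma_*}.
$$
By (2) and optional stopping, the last expectation equals $1$. Thus $E\ell\ge c'm^{-\gamma_*}$, and (16) holds for $\beta<\beta_*$. ∎

### Proof of (c)

Choose each of the two coordinates with probability $1/2$, and take $N'=\lfloor N/2\rfloor$. This median rule satisfies (A2) and (B1). The depth $D\le\log_2m$ of $R(0)$ is deterministic.

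For an integer $j\ge1$, let
$$
\Omega=\{z:z_2\le z_1^j\},\qquad M=8(j+1)4^{2j},\qquad f\propto1+M1_\Omega .
$$
This density satisfies (A1). Consider the event that both of the following hold on the path of $0$:

- every retained mass fraction lies in $[1/4,3/4]$;
- each of the successive complete blocks of $j$ steps contains a split along coordinate 2.

At step $t$, the first requirement has positive probability, and probability at least $1-C/N_t$. The two requirements are independent. So the event has probability at least $c'(1-2^{-j})^{\log_2m}$. We work on this event.

For a node $R=[0,u)\times[0,v)$, define its *background share* as
$$
\frac{\operatorname{vol}R}{\operatorname{vol}R+M\operatorname{vol}(R\cap\Omega)}.
$$
Call $R$ *good* if $v\le u^j$. A good node has $\operatorname{vol}(R\cap\Omega)\ge\operatorname{vol}(R)/(j+1)$, so its background share is at most $(j+1)/M$. Each split multiplies the share by at most $4$. The share therefore stays at most $1/8$ for $2j$ steps after a good node.

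A split along coordinate 2 during those steps removes at least a quarter of the mass, so it removes part of $\Omega$. The new height is then below $u^j$, and the new node is good.

The root is good. By induction, every node on the path has background share at most $1/8$.

The leaf has probability mass at least $4^{-D}\ge m^{-2}$, and $\operatorname{vol}(R(0)\cap\Omega)\le\ell^{j+1}$. Hence $\ell\ge c'm^{-2/(j+1)}$ on our event, and
$$
E\ell\ge c'\,m^{-2/(j+1)+\log_2(1-2^{-j})}.
$$
The exponent tends to zero as $j\to\infty$. For any given $\beta<1$, a sufficiently large $j$ gives (16). ∎
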